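\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\gen}[1]{\langle #1\rangle}

\begin{document}
\title[Conjugacy separability via labelled hyperplanes]{A short proof that
virtually compact special hyperbolic groups are conjugacy separable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short geometric proof of the theorem of Minasyan and Zalesskii that
virtually compact special hyperbolic groups are hereditarily conjugacy
separable. Elements of finite and of infinite order are handled by the same
argument, which uses neither group cohomology nor the conjugacy separability
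of right angled Artin groups.

The main tool is a criterion which shows, by means of an explicit homomorphism
to a finite abelian group, that a conjugacy class is closed in the profinite
topology.
\end{abstract}
\maketitle

\section{Introduction}

Much of what is known about finite quotients of hyperbolic groups comes from
their actions on CAT($0$) cube complexes. A group is called \emph{virtually
compact special} if one of its finite index subgroups is the fundamental group
of a compact special cube complex, in the sense of Haglund and Wise \cite{HW}.
By Agol's theorem \cite{Agol}, every hyperbolic group with a proper cocompact
action on a CAT($0$) cube complex has this property. Examples include
hyperbolic Coxeter groups, finitely presented $C'(1/6)$ groups and uniform
lattices in $PSL_2(\mathbb C)$; see \cite[Sec.~1]{MZ} for references.

A group $G$ is \emph{conjugacy separable} if any two non-conjugate elements of
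$G$ stay non-conjugate in some finite quotient. It is \emph{hereditarily
conjugacy separable} if the same holds for all of its finite index subgroups.
Minasyan \cite{M-RAAG} established the latter property for right angled Artin
groups, and deduced it for torsion-free virtually compact special hyperbolic
groups. Minasyan and Zalesskii then removed the restriction on torsion. The
purpose of this note is to give a simpler proof of their result.

\begin{thm}[{\cite[Thm.~1.1]{MZ}}]\label{thm:main}
If a hyperbolic group is virtually compact special, then it is hereditarily
conjugacy separable.
\end{thm}

The proof in \cite{MZ} treats three kinds of elements separately. For elements
of infinite order it combines the main theorem of \cite{M-RAAG} with a
criterion of Chagas and Zalesskii \cite{CZ}. For elements of prime order it
establishes cohomological goodness, and then compares discrete and profinite
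homology using a theorem of Brown \cite[Ch.~X]{Brown}. The remaining elements
are dealt with by an induction involving quotients of centralizers. Boggi and
Zalesskii \cite{BZ} later extended the cohomological method to finite
$p$-subgroups and finite solvable subgroups.

None of these ingredients is needed here. Apart from textbook facts, we quote
only the existence of a cubulation and of convex cores, and the separability
of quasiconvex subgroups and of their products (Propositions \ref{prop:core},
\ref{prop:cub} and \ref{prop:sep}). These statements do not concern conjugacy
classes. The passage to conjugacy is made by the following criterion.

\begin{thm}\label{thm:crit}
Let $K$ be a residually finite group acting on a CAT($0$) cube complex, and
let $\cH$ be a $K$-invariant set of hyperplanes with a labelling
$(\chi,\lambda)$. Let $L\leqslant K$ be the stabilizer of an $\cH$-piece, and
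assume that all finite index subgroups of $L$ are separable in $K$. If
$x\in L$ is conjugacy distinguished in $L$ and $\chi(x)\neq0$, then $x$ is
conjugacy distinguished in $K$.
\end{thm}

Here an element is \emph{conjugacy distinguished} if its conjugacy class is
closed in the profinite topology. An \emph{$\cH$-piece} is a maximal set of
vertices no two of which are separated by a hyperplane from $\cH$. A
\emph{labelling} of $\cH$ consists of a homomorphism $\chi:K\to A$, where $A$
is a finite abelian group, and a map $\lambda:\cH\to A$ such that
\begin{itemize}
\item[(L1)] $\lambda(g\h)=\chi(g)+\lambda(\h)$ for all $g\in K$ and $\h\in\cH$;
\item[(L2)] $\lambda(\h)=\lambda(\h')$ whenever $\h,\h'\in\cH$ cross.
\end{itemize}

Theorem \ref{thm:main} is deduced as follows. Given $x\ne1$, we choose a large
convex core $Z$ for the centralizer of $x$. If a hyperplane $\h$ misses $Z$
then, by hyperbolicity, the powers of $x$ that fail to move $\h$ off itself
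generate a proper subgroup of $\gen x$. This allows us to label the orbits of
the hyperplanes surrounding $Z$, after passing to a finite index subgroup
containing $x$. Cutting along these orbits one at a time, we reduce the
problem to the stabilizer of $Z$, where the conjugacy class of $x$ is finite.

Several of the ideas have precedents. Pushing a profinite conjugator into the
closure of a vertex group is a familiar strategy, usually carried out with
profinite trees; see Ribes and Zalesskii \cite{RZ} and Wilton and Zalesskii
\cite{WZ}. Our Lemma \ref{lem:psi} adapts a standard construction from
Bass--Serre theory (Remark \ref{rem:tree}). The use of separable double cosets
to control hyperplanes in finite covers is due to Haglund and Wise \cite{HW}.
Subgroups of the form $H\gen x$, with $H$ normal of finite index, and their
cyclic quotients already play a role in \cite{MZ}.

\section{Preliminaries}

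\subsection{Notation}
We write $C_G(x)$ for the centralizer of an element $x$ of a group $G$, and
$x^G$ for its conjugacy class. Abelian groups of labels are written
additively. Actions on cube complexes are by cubical automorphisms;
inversions in hyperplanes are allowed.

\subsection{Hyperbolic groups and quasiconvex subgroups}
We use the following standard facts about a hyperbolic group $G$ (see
\cite[Ch.~III.$\Gamma$.3]{BH}). Cyclic subgroups and centralizers of elements
are quasiconvex. Conjugates, finite index subgroups and finite intersections
of quasiconvex subgroups are quasiconvex. Elements of infinite order have
positive stable translation length.

\subsection{CAT($0$) cube complexes}\label{ss:cubes}
For background see \cite{Sageev,Hag,Wise}. Let $X$ be a CAT($0$) cube complex
with vertex set $X^0$. The distance $d$, geodesics and convexity always refer
to the $1$-skeleton of $X$. A geodesic between two vertices crosses exactly
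the hyperplanes separating them. The endpoints of the edges dual to a given
hyperplane form a convex set. For any set $\cH$ of hyperplanes, the
$\cH$-pieces partition $X^0$, and they are convex, being intersections of
halfspaces.

A hyperplane \emph{crosses} a convex subcomplex $Z$ if it is dual to an edge
of $Z$; equivalently, if it separates two vertices of $Z$. Let $\cF(Z)$ be the
set of hyperplanes that do not cross $Z$ but are dual to an edge with an
endpoint in $Z$. Every vertex $u\notin Z$ is separated from $Z$ by a member of
$\cF(Z)$, namely the one dual to the first edge of a shortest path from $Z$
to~$u$.

Now let a hyperbolic group $G$ act on $X$ properly and cocompactly. Then $X$
is locally finite and its $1$-skeleton is hyperbolic. A subgroup of $G$ which
preserves a non-empty convex set of vertices, and has finitely many orbits in
it, is quasiconvex. In particular, the stabilizer of a hyperplane $\h$ is
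quasiconvex, as it has finitely many orbits of edges dual to $\h$. Conversely,
we have the convex core theorem of Haglund and of Sageev and Wise.

\begin{prop}[{\cite[Thm.~H]{Hag}, \cite[Thm.~1.1]{SW}}]\label{prop:core}
Let a hyperbolic group $G$ act properly and cocompactly on a CAT($0$) cube
complex $X$, and let $C\leqslant G$ be quasiconvex. Then each finite set of
vertices of $X$ lies in a $C$-invariant convex subcomplex on which $C$ acts
cocompactly.
\end{prop}

\subsection{Profinite topology}\label{ss:prof}
A subset $Y$ of a group $K$ is \emph{separable} if it is closed in the
profinite topology. This means that for each $g\notin Y$ we have $g\notin HY$
for some finite index normal subgroup $H\lhd K$, and hence for all smaller
ones. Translates and finite unions of separable sets are separable.

Suppose that $K$ is residually finite. We view $K$ as a subgroup of its
profinite completion $\widehat K$, and a bar denotes closure in $\widehat K$.
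By compactness, $\overline{x^K}=x^{\widehat K}$. Thus $x$ is conjugacy
distinguished if and only if $x^{\widehat K}\cap K=x^K$, and $K$ is conjugacy
separable if and only if this holds for all $x\in K$.

Let $L\leqslant K$ be a subgroup all of whose finite index subgroups are
separable in $K$ (for example, a subgroup of finite index). Then
$\overline L\cap K=L$, and $K$ induces the full profinite topology on $L$, so
that $\overline L=\widehat L$.

\begin{rem}\label{rem:fi}
If $K$ has finite index in $G$ and $x\in K$ is conjugacy distinguished in $K$,
then it is conjugacy distinguished in $G$. Indeed, $x^K$ is separable in $G$,
and $x^G$ is a finite union of conjugates of this set.
\end{rem}

\subsection{Virtually compact special hyperbolic groups}
As usual, special cube complexes are taken to be non-positively curved (adding
the missing cubes does not affect the fundamental group, see
\cite[Sec.~3]{HW}). So a virtually compact special group has a finite index
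subgroup acting properly and cocompactly on a CAT($0$) cube complex. For
hyperbolic groups, Sageev's construction gives an action of the whole group:

\begin{prop}[{\cite[Lemma~7.14]{Wise}}]\label{prop:cub}
Let $G$ be a hyperbolic group. If a finite index subgroup of $G$ acts properly
and cocompactly on a CAT($0$) cube complex, then $G$ also admits such an
action.
\end{prop}

\begin{prop}[Haglund--Wise, Minasyan]\label{prop:sep}
In a virtually compact special hyperbolic group $G$, each product
$G_1\cdots G_s$ of quasiconvex subgroups is separable. In particular, $G$ is
residually finite.
\end{prop}

For $s=1$ this is \cite[Cor.~7.4 and Lemma~7.5]{HW}, applied to a compact
special subgroup $G_0$ of finite index: $G_1$ is a finite union of cosets of
the quasiconvex subgroup $G_1\cap G_0$. By \cite[Thm.~1.1]{M-GFERF}, in any
hyperbolic group the case $s=1$ implies the general case. We only need
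$s\le3$. Note that sets such as $G_1gG_2G_3=g(g^{-1}G_1g)G_2G_3$, with
$g\in G$, are then separable too.

\section{Labelled hyperplanes and their application to conjugacy separability}

Throughout this section $K$ is a group acting on a CAT($0$) cube complex $X$,
and $\cH$ is a $K$-invariant set of hyperplanes with a labelling
$(\chi,\lambda)$ taking values in $A$. We refer to $\cH$-pieces simply as
pieces; they are permuted by $K$. The next lemma extracts the part of $\chi$
that is carried by a chosen set of pieces.

\begin{lemma}\label{lem:psi}
Let $M\leqslant K$, and let $\Omega\subseteq X^0$ be an $M$-invariant union of
pieces. There is a homomorphism $\psi:M\to A$ such that, for all $g\in M$,
\begin{itemize}
\item[(a)] $\psi(g)=\chi(g)$ if $g$ preserves a piece contained in $\Omega$;
\item[(b)] $\psi(g)=0$ if some vertex $u$ is joined to $gu$ by an edge path
with no vertices in $\Omega$.
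\end{itemize}
\end{lemma}

\begin{proof}
Let $\omega:X^0\to\{0,1\}$ be the indicator function of $\Omega$. For an
oriented edge $(u,v)$ dual to a hyperplane $\h$, set
\[
c(u,v)=\begin{cases}
\bigl(\omega(u)-\omega(v)\bigr)\lambda(\h)&\text{if }\h\in\cH,\\
0&\text{otherwise.}
\end{cases}
\]
Note that $\omega(u)=\omega(v)$ in the second case. By (L2), for each square
of $X$ there is a single $a\in A$ such that $c(u,v)=(\omega(u)-\omega(v))a$ on
all four of its edges. Hence $c$ sums to zero around every square. As $X$ is
simply connected, there is a function $f:X^0\to A$ with $c(u,v)=f(v)-f(u)$ for
every edge $(u,v)$.

Let $g\in M$. By (L1) and the invariance of $\Omega$,
\[
c(gu,gv)=c(u,v)+\bigl(\omega(u)-\omega(v)\bigr)\chi(g).
\]
In terms of $f$, this says that the expression
\[
\psi(g)=f(gu)-f(u)+\omega(u)\chi(g)
\]
does not change when $u$ is replaced by an adjacent vertex $v$. So it is
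independent of $u$. Computing $\psi(g)$ at $g'u$ and $\psi(g')$ at $u$, we get
\[
\psi(g)+\psi(g')=f(gg'u)-f(u)+\omega(u)\bigl(\chi(g)+\chi(g')\bigr)=\psi(gg')
\]
for all $g,g'\in M$. Thus $\psi$ is a homomorphism.

In case (a), take $u$ in the given piece. Then $\omega(u)=1$, and $c$ vanishes
along a geodesic from $u$ to $gu$, so $\psi(g)=\chi(g)$. In case (b) we have
$\omega(u)=0$, and $c$ vanishes along the given path, so $\psi(g)=0$.
\end{proof}

\begin{rem}\label{rem:tree}
If $X$ is a tree on which $M$ acts without inversions, and $\cH$ consists of
all its hyperplanes, then (L1) forces $\chi$ to kill the edge groups. The
lemma then amounts to the familiar observation that one may keep $\chi$ on
some vertex groups and replace it by zero on the others
(cf.\ \cite[Ch.~I.5]{Serre}).
\end{rem}

The criterion from the Introduction follows by applying the lemma to finite
index subgroups of $K$.

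\begin{proof}[Proof of Theorem \ref{thm:crit}]
Let $P$ be the piece whose stabilizer is $L$. Suppose that
$y=\gamma x\gamma^{-1}\in K$, where $\gamma\in\widehat K$; we must show that
$y\in x^K$. Fix an edge path $\pi$ from some vertex to its image under $y$.
For each finite index normal subgroup $N\lhd K$, let $\Omega_N$ be the union
of the pieces $kP$ with $k\in K\cap\overline N\gamma$.

We claim that $\pi$ meets $\Omega_N$. Choose $k\in K$ and $\nu\in\overline N$
with $\gamma=\nu k$, so that $\Omega_N=NkP$. Put $x'=kxk^{-1}$ and
$M=N\gen{x'}$. Since $x'$ preserves $kP$ and normalizes $N$, the set
$\Omega_N$ is $M$-invariant, and Lemma \ref{lem:psi} provides a homomorphism
$\psi:M\to A$. Now $y=\nu x'\nu^{-1}$ lies in
$x'\overline N\cap K=x'N\subseteq M$, and it is conjugate to $x'$ in
$\overline M=\widehat M$. As $A$ is finite and abelian, part (a) of the lemma
gives
\[
\psi(y)=\psi(x')=\chi(x')=\chi(x)\ne0.
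\]
The claim now follows from part (b).

The path $\pi$ is finite and $\Omega_{N\cap N'}\subseteq\Omega_N\cap
\Omega_{N'}$, so some vertex $u$ of $\pi$ belongs to all the sets $\Omega_N$.
In particular, $u\in gP$ for some $g\in K$. For each $N$ there is
$k\in K\cap\overline N\gamma$ with $u\in kP$. Distinct pieces are disjoint, so
$kP=gP$, that is, $k\in gL$. Therefore $\gamma\in\overline NgL$ for every $N$,
which means that $g^{-1}\gamma\in\overline L$.

Consequently $g^{-1}yg=(g^{-1}\gamma)x(g^{-1}\gamma)^{-1}$ belongs to
$\overline L\cap K=L$ and is conjugate to $x$ in $\overline L=\widehat L$.
Since $x$ is conjugacy distinguished in $L$, we obtain $g^{-1}yg\in x^L$, and
so $y\in x^K$.
\end{proof}

\section{Proof of the main result}

Let $G$ be a virtually compact special hyperbolic group. By Proposition
\ref{prop:cub}, it acts properly and cocompactly on a CAT($0$) cube complex
$X$. Fix $x\in G\setminus\{1\}$ and write $C=C_G(x)$. For a hyperplane $\h$
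set
\[
\Sigma(\h)=\{g\in G\mid g\h\cap\h\ne\emptyset\}.
\]
Two lemmas supply the labellings to which Theorem \ref{thm:crit} will be
applied. The first is purely geometric.

\begin{lemma}\label{lem:core}
There is a non-empty $C$-invariant convex subcomplex $Z\subseteq X$, on which
$C$ acts cocompactly, such that $\Sigma(\h)\cap\gen x$ generates a proper
subgroup of $\gen x$ for every hyperplane $\h$ that does not cross $Z$.
\end{lemma}

\begin{proof}
Choose $\delta$ such that each vertex on a side of a geodesic quadrilateral in
$X$ is within $\delta$ of a vertex on one of the other three sides. Let $B$ be
the set of elements of $\gen x$ that move some vertex by at most $4\delta$.
This set is finite, because $x$ has either finite order or positive stable
translation length. So there is $\ell$ such that $x$ has word length at most
$\ell$ with respect to every subset of $B$ that generates $\gen x$.

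The vertices $u$ with $d(u,xu)\le4\delta\ell$ form finitely many $C$-orbits.
Indeed, write $u=gu_0$, where $u_0$ is one of finitely many representatives of
$G\backslash X^0$. By properness there are finitely many possibilities for
$g^{-1}xg$, and this element determines the coset $Cg$.

By Proposition \ref{prop:core}, $C$ acts cocompactly on some non-empty convex
subcomplex $E$. By the previous paragraph there is an integer $R>\delta$ such
that
\begin{equation}\label{eq:R}
d(u,xu)>4\delta\ell\quad\text{for all vertices $u$ with } d(u,E)\ge R.
\end{equation}
Using Proposition \ref{prop:core} again, take a $C$-invariant and
$C$-cocompact convex subcomplex $Z$ containing all vertices within
$R+\delta+1$ of $E$.

Suppose that $\h$ does not cross $Z$, and let $W$ be the convex set of
endpoints of the edges dual to $\h$. None of these edges lies in $Z$, so
$d(W,E)>R+\delta$. Let $Q$ be the set of vertices at distance exactly $R$ from
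$E$ that lie on a shortest path from some vertex of $W$ to $E$.

We claim that $Q$ has diameter at most $2\delta$. Let $q,q'\in Q$ lie on such
paths $[w,e]$ and $[w',e']$, where $w,w'\in W$ and $e,e'\in E$. In the
quadrilateral with corners $e,w,w',e'$, the vertex $q$ is within $\delta$ of a
vertex $t$ on a side other than $[w,e]$. As $|d(t,E)-R|\le\delta$, the vertex
$t$ lies neither in $E$ nor in $W$. By convexity of these two sets,
$t\in[w',e']$. Hence $d(t,q')=|d(t,E)-R|\le\delta$, and $d(q,q')\le2\delta$.

Fix $q\in Q$ and let $g\in\Sigma(\h)\cap\gen x$. Then $gE=E$, and there is a
vertex in $W\cap gW$. A shortest path from this vertex to $E$ contains a point
of $Q\cap gQ$, so $d(q,gq)\le4\delta$ by the claim. In particular,
$\Sigma(\h)\cap\gen x\subseteq B$. If this subset generated $\gen x$, the
triangle inequality would give $d(q,xq)\le4\delta\ell$, contradicting
\eqref{eq:R}.
\end{proof}

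From now on $Z$ is the subcomplex given by Lemma \ref{lem:core}, and
$\cF=\cF(Z)$ is the set of hyperplanes surrounding it (see Subsection
\ref{ss:cubes}).

\begin{lemma}\label{lem:label}
There is a finite index subgroup $K\leqslant G$ containing $x$ such that, for
every $\h\in\cF$,
\begin{itemize}
\item[(a)] no hyperplane of the orbit $K\h$ crosses $Z$;
\item[(b)] the orbit $K\h$ has a labelling $(\chi,\lambda)$ with
$\chi(x)\neq0$.
\end{itemize}
\end{lemma}

\begin{proof}
We will take $K=H\gen x$, where $H\lhd G$ has finite index. The group $C$
normalizes any such $K$, centralizes $x$ and preserves $Z$. So if (a) and (b)
hold for $\h$, then they hold for all of its $C$-translates. Since $\cF$
consists of finitely many $C$-orbits, it is enough to show that, for a fixed
$\h\in\cF$, both properties hold for all sufficiently small $H$.

Let $S$ be the stabilizer of $\h$ in $G$, and put $\Sigma=\Sigma(\h)$ and
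\[
\Theta=\{g\in G\mid g\h\text{ crosses }Z\}.
\]
The hyperplanes crossing $Z$ fall into finitely many $C$-orbits, and those
meeting $\h$ fall into finitely many $S$-orbits. Thus $\Theta$ is a finite
union of double cosets $CgS$, and $\Sigma$ is a finite union of double cosets
$SgS$. By Lemma \ref{lem:core}, the set $\Sigma\cap\gen x$ lies in a subgroup
$D$ of some prime index $p$ in $\gen x$. The subgroups $C$, $S$ and $D$ are
quasiconvex, so $\Theta$ and $\Sigma D$ are separable by Proposition
\ref{prop:sep}. Moreover, $1\notin\Theta$ and $\Sigma D\cap\gen x\subseteq D$.
Hence, for all sufficiently small $H$,
\begin{equation}\label{eq:H}
H\cap\Theta=\emptyset\qquad\text{and}\qquad
x^i\notin H\Sigma D\ \text{ for }0<i<p.
\end{equation}

As $K=\gen xH$ and $\gen x\Theta=\Theta$, the first condition implies that
$K\cap\Theta=\emptyset$. This is (a).

Since $1\in\Sigma$, the second condition shows that $HD$ is a normal subgroup
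of index $p$ in $K$. Let $\chi:K\to\Z/p$ be the homomorphism with kernel $HD$
and $\chi(x)=1$. If $g\in\Sigma\cap K$ and $\chi(g)=i$, where $0\le i<p$, then
$x^i\in gHD\subseteq H\Sigma D$, so $i=0$ by \eqref{eq:H}. Thus $\chi$
vanishes on $\Sigma\cap K$. It follows that $\chi(k)=\chi(k')$ whenever
$k,k'\in K$ and the hyperplanes $k\h$, $k'\h$ coincide or cross. Therefore
$\lambda(k\h)=\chi(k)$ is a well-defined map on $K\h$ satisfying (L1) and
(L2), which proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Finite index subgroups of $G$ are again hyperbolic and virtually compact
special, so it suffices to prove that $G$ is conjugacy separable. The identity
is conjugacy distinguished because $G$ is residually finite. Let $x\neq1$, and
let $Z$, $\cF$ and $K$ be as above. In view of Remark \ref{rem:fi}, we only
need to show that $x$ is conjugacy distinguished in $K$.

The group $K$ acts cocompactly on $X$, so it has finitely many orbits of
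hyperplanes. Let $\cH_1,\dots,\cH_r$ be those containing a member of $\cF$.
Fix a vertex $o\in Z$. For $0\le i\le r$, let $Y_i$ be the
$(\cH_1\cup\dots\cup\cH_i)$-piece containing $o$, and let
\[
K_i=\{g\in K\mid go\in Y_i\}
\]
be its stabilizer in $K$. Then $K=K_0\geqslant K_1\geqslant\dots\geqslant
K_r$, and $K_i$ is the stabilizer in $K_{i-1}$ of the $\cH_i$-piece containing
$o$. By Lemma \ref{lem:label}(a), every $Y_i$ contains all vertices of $Z$, so
$x\in K_i$. Since each vertex outside $Z$ is separated from $o$ by a member of
$\cF$, the set $Y_r$ is precisely the vertex set of $Z$.

Two vertices of $Y_i$ in the same $K$-orbit are in the same $K_i$-orbit,
because $K$ permutes the $(\cH_1\cup\dots\cup\cH_i)$-pieces. Thus $K_i$ has
finitely many orbits in the convex set $Y_i$, and so it is quasiconvex in $G$.
By Proposition \ref{prop:sep}, all finite index subgroups of $K_i$ are
separable in $G$, and hence in $K_{i-1}$ when $i\ge1$. The labelling of
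$\cH_i$ given by Lemma \ref{lem:label}(b) remains a labelling when $\chi$ is
restricted to $K_{i-1}$. Theorem \ref{thm:crit} therefore applies: if $x$ is
conjugacy distinguished in $K_i$, then it is conjugacy distinguished in
$K_{i-1}$.

It remains to consider $K_r$. The function $u\mapsto d(u,xu)$ is constant on
$C$-orbits, so on the vertices of $Z$ it is bounded by some $b$. For
$g\in K_r$ we have $go\in Z$, whence
\[
d(o,g^{-1}xgo)=d(go,xgo)\le b.
\]
By properness the class $x^{K_r}$ is finite, so it is separable in the
residually finite group $K_r$. Thus $x$ is conjugacy distinguished in $K_r$,
and consequently in $K_{r-1},\dots,K_0=K$.
\end{proof}

\end{document}
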